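\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\Har{\mathfrak h}
\newcommand\EE{\mathbb E}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Ent{\operatorname{Ent}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Vect{\operatorname{Vect}}
\newcommand\SL{\operatorname{SL}}
\begin{document}
\title[Harada's conjecture for groups of $p$-length one]{Harada's Conjecture II for Groups of $p$-Length One by Counting in the Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
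\subjclass[2020]{20C15, 20C25, 18M20}
\keywords{Character degree, conjugacy class, Drinfeld center}
\begin{abstract}
Harada conjectured that the product of the irreducible character degrees of a finite group divides the product of its class sizes. We prove this for nilpotent groups, and more generally for all solvable groups of $p$-length at most one for every prime $p$, which include the supersolvable and the metanilpotent groups. For an arbitrary finite group we show that the second product is at least as large as the first. The method is to express both products as sums over commuting pairs, where the modular symmetry of the Drinfeld center can be applied.
\end{abstract}
\maketitle

\section{Introduction}

Harada's number of a finite group $G$ is the quotient
\begin{equation*}
\Har(G)=\prod_{x\in\Cl(G)}|x^G|\Big/\prod_{\chi\in\Irr(G)}\chi(1)
\end{equation*}
of the product of the class sizes by the product of the irreducible character degrees. Conjecture~II of \cite{Har} asserts that it is always an integer. The conjecture has been verified for symmetric and alternating groups by Hida \cite{Hid}, for general linear and unitary groups by Sugimoto \cite{Sug}, and for various special families by Abe and Chigira \cite{AC}. A refinement to blocks was proposed by Kiyota \cite{Kiy}. To our knowledge the conjecture has remained open even for $p$-groups.

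One would like to pair each character with a class whose size its degree divides. This is impossible in general, because a $p$-group can have more central elements than linear characters. The large classes must make up for the small ones on average, and one needs a setting in which such an average can be taken.

Our setting resembles that of Schauenburg's computation of Frobenius-Schur indicators \cite{Sch}. The fusion categories attached to the inclusions $H\subset G$ all have the same Drinfeld center. He describes the adjoint of the underlying functor by conjugation orbits on cosets $dH$, and notes that although this description is complicated, the traces one actually needs are simple sums. Class sizes and character degrees are the dimensions of the constituents of this adjoint, applied to the unit object, for $H=G$ and for $H=1$. We move from one to the other through normal subgroups, one coset at a time, keeping only traces and determinants. What we gain in the center is the action of the modular group, the same action that governs the indicators \cite{NS}. We compute no indicators, and all proofs are written in the language of groups.

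In Section~\ref{sec:center} we compare two bases for the class functions on a coset, and use the modular group to estimate sums twisted by a cocycle. In Section~\ref{sec:div} we first prove that $\Har(G)\geq1$ for every finite group, which settles the conjecture for nilpotent groups. We then prove that a prime $p$ does not divide the denominator of $\Har(G)$ whenever $G$ has a normal series with three factors, each a $p$-group or a $p'$-group. This settles the conjecture for all groups of $p$-length at most one for every $p$. We add a criterion in terms of decomposition numbers which needs no solvability. Section~\ref{sec:ex} contains examples.

We do not prove the conjecture in full, nor for all solvable groups. Remark~\ref{rem:limit} indicates where the method stops.

\section{Preliminaries}

We fix a finite group $G$ with $k$ conjugacy classes and a prime $p$. Logarithms are to the base $p$, and $v$ is the $p$-adic valuation with $v(p)=1$. By $\Cl(G)$ we mean a set of class representatives. Stabilizers are denoted by subscripts and fixed points by superscripts, so that $P^{s,c}$ is the centralizer of $s$ and $c$ in a group $P$ on which they act. Only $x^G$ denotes a conjugacy class.

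The simple objects $\mathcal G_g(V)$ of the center of $\Vect_G$ are given by an element $g$ and an irreducible representation $V$ of $C_G(g)$. Their characters are a basis of the conjugation invariant functions on
\begin{equation*}
\Omega=\{(x,y)\in G\times G\mid xy=yx\},\qquad|\Omega|=k|G|,
\end{equation*}
and the modular group acts through the substitutions $(x,y)\mapsto(x^ay^b,x^{a'}y^{b'})$; see \cite{CGR}. We write $x=us$ and $y=wc$, where $u,w$ are the $p$-parts and $s,c$ the $p'$-parts. The maps
\begin{equation}\label{eq:swaps}
(x,y)\mapsto(y,x)\qquad\text{and}\qquad(us,wc)\mapsto(uc,ws)
\end{equation}
are permutations of $\Omega$. Up to a sign, they are the modular transformation $S$ and its $p'$-part.

We give $\Omega$ the uniform probability measure, with expectation $\EE$. Each element $g$ is taken by $x$ with probability $1/(k|g^G|)$, so the class of $x$ is uniformly distributed. Given $y$, the element $x$ is uniform in $C_G(y)$. We write $\Ent$ for Shannon entropy. We will use the chain rule, the fact that conditioning does not increase entropy, and the log sum inequality
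\begin{equation}\label{eq:logsum}
\sum_im_i\log\frac{b_i}{m_i}\leq\Big(\sum_im_i\Big)\log\frac{\sum_ib_i}{\sum_im_i}
\end{equation}
for positive numbers $m_i,b_i$; see \cite[Ch.~2]{CT}.

For a $2$-cocycle $\alpha$ on a group $T$ and commuting $a,b\in T$, put $\epsilon(a,b)=\alpha(a,b)/\alpha(b,a)$. This depends only on the class of $\alpha$, and is an alternating bicharacter on each abelian subgroup. The element $a$ is \emph{regular} if the linear character $\epsilon(a,-)$ of $C_T(a)$ is trivial. The irreducible projective representations with cocycle $\alpha$ are as many as the regular classes, and the squares of their degrees add up to $|T|$. If a normal subgroup has order prime to the order of the class of $\alpha$, then this class is inflated from the quotient.

Let $H$ be normal in $G$, let $K=G/H$, and let $\lambda\in\Irr(H)$. By Clifford theory \cite[Ch.~11]{Isa}, the irreducible characters of $G$ over $\lambda$ correspond to the irreducible projective representations $\eta$ of $K_\lambda$ with a certain cocycle $\alpha_\lambda$. They have degrees $[K:K_\lambda]\lambda(1)\eta(1)$. An invariant character of a normal Hall subgroup extends, so the order of the class of $\alpha_\lambda$ involves only primes dividing $|H|$.

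Finally, let a solvable group $A$ act on a group $Y$ of coprime order. We use the Schur-Zassenhaus theorem, the fact that fixed points map onto fixed points in quotients, and the following properties of the Glauberman bijection $\psi\mapsto\psi^*$ from $\Irr(Y)^A$ to $\Irr(Y^A)$.
\begin{itemize}
\item[(G1)] The irreducible characters and the classes of $Y$ form isomorphic $A$-sets \cite[13.24]{Isa}.
\item[(G2)] If $X$ is an $A$-invariant normal subgroup, then each $\psi\in\Irr(Y)^A$ lies over some $\theta\in\Irr(X)^A$. For any $\theta\in\Irr(X)^A$, it lies over $\theta$ if and only if $\psi^*$ lies over $\theta^*$ \cite[13.27, 13.29]{Isa}.
\item[(G3)] If $\lambda$ is an invariant linear character, then $(\lambda\psi)^*=\lambda|_{Y^A}\psi^*$. This is immediate from the construction \cite[13.1]{Isa}.
\end{itemize}

\section{The center and the cosets}\label{sec:center}

For a subgroup $H\subset G$, let $\mathcal F_d(W)$ be the $G$-graded $H$-bimodule attached to $d\in G$ and a representation $W$ of $S=H\cap dHd^{-1}$. The formula in \cite{Sch} for the adjoint $\mathcal K$ of the underlying functor of the center can be written
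\begin{equation*}
\mathcal K\mathcal F_d(W)=\bigoplus_{r\in\mathfrak R_d}\mathcal G_r\big(\Ind_{C_S(r)}^{C_G(r)}\Res^S_{C_S(r)}W\big),
\end{equation*}
where $\mathfrak R_d$ represents the conjugation orbits of $S$ on $dH$. For $H=G$ the unit object goes to $\bigoplus_r\mathcal G_r(\CC)$, whose constituents have the class sizes as dimensions. For $H=1$ it goes to $\mathcal G_1(\CC G)$, whose constituents have the character degrees as dimensions. To pass between the two we take $H$ normal, and trade the orbits $\mathfrak R_d$ for characters of $H$.

So let $K=G/H$ and $a=dH\in K$. Let $F_a$ be the space of functions on the coset $a$ that are invariant under conjugation by $H$, with the inner product $|H|^{-1}\sum_{r\in a}f(r)\overline{f'(r)}$. The group $C_K(a)$ acts on $F_a$ by conjugation, and it permutes the basis formed by the characteristic functions of the $H$-orbits.

There is a second basis. For each $\lambda\in\Irr(H)$ fixed by $a$, choose an extension to $\langle H,d\rangle$, and let $f_\lambda$ be its restriction to $a$. It is unique up to a root of unity. The irreducible characters of $\langle H,d\rangle$ that are not such extensions vanish on $a$, so by the orthogonality relations the $f_\lambda$ form an orthonormal basis. The group $C_K(a)$ permutes it up to roots of unity. An element $b\in C_K(a)_\lambda$ multiplies $f_\lambda$ by $\epsilon_\lambda(a,b)$, where $\epsilon_\lambda$ is the pairing of $\alpha_\lambda$. (Depending on conventions one has to invert $\alpha_\lambda$ here, which affects neither degrees nor regularity.) Following Gallagher \cite{Gal}, we call the pair $(\lambda,a)$ \emph{good} if $a$ is regular in $K_\lambda$. Part (a) of the next lemma is due to him.

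\begin{Lem}\label{lem:bases}
Fix $a\in K$. Let $\mathcal X$ represent the classes of $G$ that meet the coset $a$, and let $\mathcal Y$ represent the $C_K(a)$-orbits of those $\lambda$ for which $(\lambda,a)$ is good. Then
\begin{itemize}
\item[(a)] $|\mathcal X|=|\mathcal Y|$;
\item[(b)] $\prod_{x\in\mathcal X}|C_G(x)|$ and $\prod_{\lambda\in\mathcal Y}|C_K(a)_\lambda|$ have the same $\ell$-part for every prime $\ell\nmid|H|$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $R=\ZZ[\zeta,1/|H|]$ for a primitive $|G|$-th root of unity $\zeta$. The $f_\lambda$ take values in $R$, and the inner product of two $R$-valued functions lies in $R$. So both of our bases are bases of the module of $R$-valued functions in $F_a$. Taking orbit sums, we get two orthogonal bases of its submodule of $C_K(a)$-invariants, indexed by $\mathcal X$ and by $\mathcal Y$. This gives (a).

Choose $\mathcal X$ inside $a$. The squared norms of the basis elements are
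\begin{equation*}
\frac{|x^G\cap a|}{|H|}=\frac{|C_K(a)|}{|C_G(x)|}\qquad\text{and}\qquad\frac{|C_K(a)|}{|C_K(a)_\lambda|}.
\end{equation*}
The quotient of the two Gram determinants is a rational unit of $R$. This gives (b).
\end{proof}

When $H$ has order prime to $p$, the two bases also have the same $p$-local structure. This makes certain sums of roots of unity nonnegative.

\begin{Lem}\label{lem:positive}
Assume $p\nmid|H|$. Let $P$ be a normal $p$-subgroup of $K$, let $s,c\in K$ be commuting $p'$-elements, and let $Y\subset P^s$ be a subgroup normalized by $c$. Then
\begin{equation*}
e_{s,c}(Y):=\sum_{\lambda\in\Irr(H)^{s,c},\ (P^s)_\lambda=Y}\epsilon_\lambda(s,c)
\end{equation*}
is a nonnegative integer.
\end{Lem}
\begin{proof}
Let $\mathcal O$ be the localization of $\ZZ[\zeta]$ at a prime $\mathfrak p$ over $p$, and $F$ the module of $\mathcal O$-valued functions in $F_s$. As before, both bases are bases of $F$. We have $\epsilon_\lambda(s,u)=1$ for $u\in(P^s)_\lambda$, since $s$ and $u$ have coprime orders. So after rescaling by roots of unity we may assume that $P^s$ permutes the $f_\lambda$.

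Consider the Brauer quotient of $F$ at $Y$, that is, $F^Y$ modulo $\mathfrak pF^Y$ and the relative traces from proper subgroups of $Y$. Any basis of $F$ permuted by $Y$ yields a basis of this quotient, consisting of the images of its $Y$-fixed elements \cite{Bro}. The $p'$-element $c$ acts monomially on the two bases so obtained. Computing its Brauer character value in each, we find
\begin{equation*}
\sum_{\lambda\text{ fixed by }s,c,Y}\epsilon_\lambda(s,c)=\#\{H\text{-orbits in the coset }s\text{ fixed by }c\text{ and }Y\}.
\end{equation*}
This holds for all $c$-invariant subgroups $Y$ of $P^s$, and the stabilizer in $P^s$ of anything fixed by $c$ is such a subgroup. By descending induction on $Y$, the number $e_{s,c}(Y)$ counts the $c$-fixed $H$-orbits whose stabilizer in $P^s$ is exactly $Y$.
\end{proof}

We now bring in the modular group. For a group $T$ with a cocycle, and a function $f$ on its commuting pairs, we set
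\begin{equation*}
\langle f\rangle=\frac1{|T|}\sum_{sc=cs}\epsilon(s,c)f(s,c).
\end{equation*}
If $f$ is a class function of $s$ alone, then $\langle f\rangle$ is the sum of its values on the regular classes. In general the weights $\epsilon(s,c)$ are not positive, so pointwise inequalities cannot be summed. The following substitute will suffice.

\begin{Lem}\label{lem:modular}
Let $T$ be a $p'$-group with a cocycle, and $V$ a finite $\FF_pT$-module. Then
\begin{equation*}
0\leq\langle\dim V-\dim V^{s,c}\rangle\leq2\langle\dim V-\dim V^s\rangle.
\end{equation*}
\end{Lem}
\begin{proof}
The middle term is real, as one sees by exchanging $s$ and $c$. Let $\varphi$ be the Brauer character of $V$. Then $\dim V^{s,c}$ is the average of $\varphi(s^ic^j)$ over $1\leq i,j\leq|T|$. If $n=\gcd(i,j)$, then $(i/n,j/n)$ is the first row of a matrix in $\SL_2(\ZZ)$. This matrix permutes the commuting pairs and preserves $\epsilon$. Hence
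\begin{equation*}
\langle\dim V-\varphi(s^ic^j)\rangle=\langle\dim V-\varphi(s^n)\rangle=\sum_{s\in\Cl(T)\text{ regular}}(\dim V-\varphi(s^n)).
\end{equation*}
An eigenvalue $\xi$ of $s$ contributes $1-\xi^n$ to the last sum. This vanishes if $\xi=1$, and always has real part between $0$ and $2$. Now average over $i$ and $j$.
\end{proof}

\section{Divisibility for group extensions}\label{sec:div}

We begin with the first symmetry in \eqref{eq:swaps}. Put $r=\EE\log|x^G|=\EE\log|y^G|$. The description of the measure on $\Omega$ gives
\begin{equation*}
\Ent(x)=\log k+r\qquad\text{and}\qquad\Ent(x\mid y)=\log|G|-r.
\end{equation*}
The second number is at most the first, so $2r\geq\log(|G|/k)$. On the other hand, $|G|/k$ is the arithmetic mean of the numbers $\chi(1)^2$, and so it is at least their geometric mean. We have shown the inequalities in the following theorem.

\begin{Thm}\label{thm:size}
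For every finite group $G$,
\begin{equation*}
\prod_{x\in\Cl(G)}|x^G|\geq\Big(\frac{|G|}k\Big)^{k/2}\geq\prod_{\chi\in\Irr(G)}\chi(1).
\end{equation*}
If $G$ is nilpotent, then $\Har(G)$ is an integer.
\end{Thm}
\begin{proof}
For a $p$-group, $\Har(G)$ is a power of $p$, and it is at least $1$. The nilpotent case follows from $\Har(G_1\times G_2)=\Har(G_1)^{k_2}\Har(G_2)^{k_1}$, where $k_i$ is the class number of $G_i$.
\end{proof}

For other groups we have to separate the primes. The main result does so for groups of $p$-length one.

\begin{Thm}\label{thm:length}
Suppose that $G$ has a normal $p'$-subgroup $N$ such that $K=G/N$ has a normal Sylow $p$-subgroup $P$. Then $v(\Har(G))\geq0$.
\end{Thm}
\begin{proof}
We apply Section~\ref{sec:center} to $H=N$. For $\mu\in\Irr(N)$, the class of $\alpha_\mu$ has order prime to $p$, and we choose $\alpha_\mu$ inflated from $K_\mu/P_\mu$. For a function $f(\mu,s,c)$ put
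\begin{equation*}
\Sigma(f)=\frac1{|K|}\sum_{(s,c)}\ \sum_{\mu\in\Irr(N)^{s,c}}\epsilon_\mu(s,c)\,|P_\mu^{s,c}|\,f(\mu,s,c),
\end{equation*}
where $(s,c)$ runs over the commuting pairs of $p'$-elements of $K$.

\emph{The classes.} By Lemma~\ref{lem:bases}, $\sum_{x\in\Cl(G)}v(|x^G|)$ is the sum of $v([K:C_K(a)_\mu])$ over the $K$-orbits of good pairs $(\mu,a)$. The sum of $\epsilon_\mu(a,b)$ over $b\in C_K(a)_\mu$ is $|C_K(a)_\mu|$ for a good pair, and zero otherwise. Thus
\begin{equation*}
\sum_{x\in\Cl(G)}v(|x^G|)=\frac1{|K|}\sum_\mu\ \sum_{a,b\in K_\mu,\ ab=ba}\epsilon_\mu(a,b)\,v([K:C_K(a)_\mu]).
\end{equation*}
Write $a=us$ and $b=wc$. Then $\epsilon_\mu(a,b)=\epsilon_\mu(s,c)$, and $(u,w)$ is any commuting pair in $P_\mu^{s,c}$. The Sylow $p$-subgroup of $C_K(a)_\mu$ is $C_{P_\mu^s}(u)$. Therefore
\begin{equation}\label{eq:classes}
\sum_{x\in\Cl(G)}v(|x^G|)=\Sigma\Big(\sum_{u\in\Cl(P_\mu^{s,c})}\log[P:C_{P^s_\mu}(u)]\Big).
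\end{equation}

\emph{The characters.} Fix $\mu$, put $Y=P_\mu$, and let $\psi\in\Irr(Y)$. Write the stabilizer of $\psi$ in $K_\mu$ as $Y\rtimes T$. Since $\psi$ extends to this group, the pair $(\mu,\psi)$ accounts for $\langle1\rangle$ irreducible characters of $G$, where the bracket refers to $T$ and $\alpha_\mu$. Each of them has $v(\chi(1))=\log[P:Y]+\log\psi(1)$.

Choose a central series $1=Y_0\subset\dots\subset Y_n=Y$ of characteristic subgroups with elementary abelian factors. Let $V_i$ be the character group of $Y_i/Y_{i-1}$, let $\psi_i$ be the restriction of $\psi$ to $Y_i$, and put
\begin{equation*}
W_i=\{\lambda\in V_i\mid\lambda\psi_i=\psi_i\}.
\end{equation*}
Then $W=\bigoplus W_i$ is an $\FF_pT$-submodule of $V=\bigoplus V_i$. Each $\lambda\in V_i$ is $Y$-invariant, so $\lambda\psi_i$ is either equal or orthogonal to $\psi_i$. Frobenius reciprocity gives $(\psi_{i-1},\psi_{i-1})=|W_i|(\psi_i,\psi_i)$, and hence $\psi(1)^2=|W|$.

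Let $s,c\in T$ commute, and let $\psi^*$ be the Glauberman correspondent of $\psi$ for $A=\langle s,c\rangle$. The $Y_i^A$ form a central series of $Y^A$, whose factors have the character groups $V_i^A$. Take an $A$-invariant constituent $\theta$ of $\psi_i$. An element $\lambda\in V_i^A$ lies in $W_i$ if and only if $\psi$ lies over $\lambda\theta$. By (G2) and (G3), this holds if and only if $\psi^*$ lies over $\lambda\theta^*$. So the preceding computation, applied to $\psi^*$, gives $\psi^*(1)^2=|W^A|$.

We apply the lower bound of Lemma~\ref{lem:modular} to $V/W$ and the upper bound to $V$:
\begin{align*}
2\langle\log\psi(1)-\log\psi^*(1)\rangle&=\langle\dim W-\dim W^{s,c}\rangle\\
&\leq\langle\dim V-\dim V^{s,c}\rangle\leq2\langle\log[Y:Y^s]\rangle.
\end{align*}
The contribution of $(\mu,\psi)$ to $\sum_\chi v(\chi(1))$ is thus at most
\begin{equation*}
\langle\log[P:Y^s]+\log\psi^*(1)\rangle.
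\end{equation*}
The commuting pairs of $p'$-elements of $Y\rtimes T$ over a given commuting pair $(s,c)$ of $T$ form a single $Y$-orbit, of length $[Y:Y^{s,c}]$. Summing over the $K$-orbits of pairs $(\mu,\psi)$, we therefore obtain
\begin{equation}\label{eq:chars}
\sum_{\chi\in\Irr(G)}v(\chi(1))\leq\Sigma\Big(\sum_{\xi\in\Irr(P_\mu^{s,c})}\big(\log[P:P_\mu^s]+\log\xi(1)\big)\Big).
\end{equation}

\emph{The difference.} For a $c$-invariant subgroup $X\subset P^s$, put
\begin{equation*}
\Theta(X,c)=\sum_{u\in\Cl(X^c)}\log[X:C_X(u)]-\sum_{\xi\in\Irr(X^c)}\log\xi(1).
\end{equation*}
Since $[X:C_X(u)]\geq[X^c:C_{X^c}(u)]$, Theorem~\ref{thm:size} gives $\Theta(X,c)\geq\log\Har(X^c)\geq0$. Subtract \eqref{eq:chars} from \eqref{eq:classes}, and group the characters $\mu$ according to $X=P_\mu^s$. The result is
\begin{equation*}
v(\Har(G))\geq\frac1{|K|}\sum_{(s,c)}\sum_Xe_{s,c}(X)\,|X^c|\,\Theta(X,c).
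\end{equation*}
Every term is nonnegative by Lemma~\ref{lem:positive}.
\end{proof}

\begin{Cor}
Harada's conjecture holds for every solvable group whose $p$-length is at most one for all $p$. In particular it holds for metanilpotent groups, for supersolvable groups, and for groups with a Sylow tower.
\end{Cor}

The opposite arrangement of three factors, which allows $p$-length two, does not reduce to Theorem~\ref{thm:size}. We repeat the entropy argument instead, using the second symmetry in \eqref{eq:swaps} to discard the middle factor.

\begin{Thm}\label{thm:two}
Suppose that $G$ has a normal $p$-subgroup $U$ such that $K=G/U$ has a normal $p$-complement $N$. Then $v(\Har(G))\geq0$.
\end{Thm}
\begin{proof}
Put $Q=K/N$. A subscript on $Q$ denotes the image in $Q$ of the corresponding stabilizer or centralizer. We apply Section~\ref{sec:center} to $H=U$. For $\lambda\in\Irr(U)$, the class of $\alpha_\lambda$ has $p$-power order, and we choose $\alpha_\lambda$ inflated from $Q_\lambda$.

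\emph{The characters.} Write $K_\lambda=N_\lambda\rtimes S$ with $S\cong Q_\lambda$. Each $\mu\in\Irr(N_\lambda)$ extends to $N_\lambda\rtimes S_\mu$. So the characters of $G$ over $\lambda$ are given by the $S$-orbit of $\mu$ and an irreducible projective representation $\eta$ of $S_\mu$ with cocycle $\alpha_\lambda$. By (G1) we may replace $\mu$ with the class of an element $t\in N_\lambda$. Thus $\Irr(G)$ splits into families indexed by the $K$-orbits of pairs $(\lambda,t)$. The family of $(\lambda,t)$ corresponds to the irreducible projective representations $\eta$ of $Q_{\lambda,t}$, and
\begin{equation*}
v(\chi(1))=\log\lambda(1)+\log[Q:Q_{\lambda,t}]+\log\eta(1).
\end{equation*}
Let $m=m(\lambda,t)$ be the size of this family. Since $\sum\eta(1)^2=|Q_{\lambda,t}|$, we have $2\sum\log\eta(1)\leq m\log(|Q_{\lambda,t}|/m)$.

The group $K_{\lambda,t}$ has a normal $p$-complement. Its classes of $p$-elements therefore correspond to the classes of $Q_{\lambda,t}$, and centralizers map onto centralizers. It follows that $m$ is also the number of regular classes of $K_\lambda$ whose $p'$-part is conjugate to $t$ in $K_\lambda$.

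Now fix $t$ and lift it to a $p'$-element of $G$. Let $k_t$ be the number of classes of $p$-elements in the centralizer of this lift. Let $\lambda$ run over the $K_t$-orbits on $\Irr(U)^t$. Lemma~\ref{lem:bases}(a) gives $\sum_\lambda m(\lambda,t)=k_t$. We apply \eqref{eq:logsum} with $b_\lambda=[K_t:K_{\lambda,t}]\lambda(1)^2$, noting that $\sum b_\lambda\leq|U|$ and $[K_t:K_{\lambda,t}]=[Q_t:Q_{\lambda,t}][N_t:N_{\lambda,t}]$. This shows that the families belonging to $t$ contribute at most
\begin{equation*}
k_t\log\frac{|U||Q|^2}{|Q_t|k_t}-\sum_\lambda m(\lambda,t)\log[N_t:N_{\lambda,t}]
\end{equation*}
to $2\sum_\chi v(\chi(1))$.

Summed over $t\in N$ up to conjugacy in $K$, the last term becomes a sum over the orbits of good pairs $(\lambda,a)$, with $t$ the $p'$-part of $a$. Here $[N_t:N_{\lambda,t}]\geq[N_a:N_{\lambda,a}]$, and $|N_{\lambda,a}|$ is the $p'$-part of $|C_K(a)_\lambda|$. So Lemma~\ref{lem:bases} converts this lower bound into a sum over the classes of $G$. Denote images in $K$ by a bar, and put $t=\bar s$ for $x=us$. We obtain
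\begin{equation}\label{eq:upper}
\frac2k\sum_\chi v(\chi(1))\leq\EE\log\frac{|U|\,|Q|^2\,|C_G(x)|_{p'}}{|Q_t|\,k_t\,|N_{\bar x}|}.
\end{equation}

\emph{The classes.} Given $s$, the class of $u$ in $C_G(s)$ is uniformly distributed. Hence
\begin{equation*}
\Ent(u\mid s)=\EE\log\big(k_t\,|C_G(s)|/|C_G(x)|\big),
\end{equation*}
where $|C_G(s)|=|U^s||N_t||Q_t|$ and $|C_G(x)|=|U^x|\,|C_G(x)|_{p'}\,|Q_x|$. Let $q$ be the image of $u$ in $Q$, which is also the image of $x$. By the chain rule,
\begin{equation*}
\Ent(u\mid s)=\Ent(q\mid s)+\Ent(\bar u\mid q,s)+\Ent(u\mid\bar u,s).
\end{equation*}
By Sylow's theorem, the $p$-elements of $K_t$ over $q$ are conjugate under $N_t$. They are then equally likely, so the middle term is $\EE\log[N_t:N_{\bar x}]$. Eliminating $k_t$ from \eqref{eq:upper}, we are left with
\begin{equation}\label{eq:upper2}
\frac2k\sum_\chi v(\chi(1))\leq\EE\log\frac{|U||Q|^2|U^s|}{|U^x||Q_x|}-\Ent(q\mid s)-\Ent(u\mid\bar u,s).
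\end{equation}

By the second symmetry in \eqref{eq:swaps}, $(u,s)$ and $(u,c)$ have the same distribution. Since $c$ is a function of $y$,
\begin{equation*}
\Ent(q\mid s)=\Ent(q\mid c)\geq\Ent(q\mid y)=\EE\log|Q_y|.
\end{equation*}
Given $\bar u$, $s$ and $y$, the element $u$ is uniform in a coset of $U^s\cap U^y$. Hence
\begin{equation*}
\Ent(u\mid\bar u,s)\geq\EE\log|U^s\cap U^y|\geq\EE\log\big(|U^s||U^y|/|U|\big).
\end{equation*}
The right hand side of \eqref{eq:upper2} is therefore at most
\begin{equation*}
\EE\log\frac{|U||Q|}{|U^x||Q_x|}+\EE\log\frac{|U||Q|}{|U^y||Q_y|}=\frac2k\sum_{x\in\Cl(G)}v(|x^G|).\qedhere
\end{equation*}
\end{proof}

\begin{Rem}\label{rem:limit}
With a fourth factor, the signs that Lemmas~\ref{lem:positive} and \ref{lem:modular} control occur together with cocycles of $p$-power order, as in Theorem~\ref{thm:two}. The resulting weights need not be positive, and we have not found a way around this.
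\end{Rem}

We end with a bound for arbitrary groups. Its proof imitates the classical inequality between the conductor and the $\delta$-invariant of a curve singularity \cite[Ch.~IV]{Ser}. Extend $v$ to the algebraic numbers, and put $\gamma(\chi)=\min_gv(\chi(g))$.

\begin{Prop}\label{prop:lattice}
We have $v(\Har(G))\geq-\sum_\chi\gamma(\chi)$. In particular, $v(\Har(G))\geq0$ if no row of the decomposition matrix of $G$ at $p$ is divisible by $p$.
\end{Prop}
\begin{proof}
Let $\mathcal O$ be the valuation ring of $v$ in a number field that contains the character values and whose residue field has more than $k$ elements. Let $\Lambda\subset\mathcal O^k$ be spanned by the columns of the character table $X$. Put $\omega_\chi(x)=|x^G|\chi(x)/\chi(1)$. The identity $\omega_\chi(x)\chi(g)=\sum_{z\in x^G}\chi(zg)$ shows that $\Lambda$ is stable under coordinatewise multiplication by $\omega(x)$.

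Since $k$ hyperplanes cannot cover a vector space over the residue field, there is $\xi\in\Lambda$ with $v(\xi_\chi)=\gamma(\chi)$ for all $\chi$. The vectors $\xi\omega(x)$ for $x\in\Cl(G)$ lie in $\Lambda$, and their determinant is $\Har(G)\det(X)\prod_\chi\xi_\chi$. This must be divisible by $\det(X)$, which proves the first claim. The irreducible Brauer characters are linearly independent modulo the maximal ideal of $\mathcal O$. So $\gamma(\chi)=0$ as soon as one decomposition number of $\chi$ is prime to $p$.
\end{proof}

\section{Example calculations}\label{sec:ex}

\subsection{A free group of class two}
Let $p$ be odd, and let $G$ be the free group of class two and exponent $p$ on four generators. It has order $p^{10}$. There are $p^6$ classes of size $1$ and $p^7-p^3$ classes of size $p^3$. The characters of the center are the alternating forms on $\FF_p^4$. Sorting these by rank, we find the following irreducible characters.
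\begin{equation*}
\begin{array}{|c|c|c|c|}\hline
\text{degree}&1&p&p^2\\\hline
\text{number}&p^4&p^2(p^2+1)(p^3-1)&p^2(p-1)(p^3-1)\\\hline
\end{array}
\end{equation*}
There are more central classes than linear characters, so no bijection makes each degree divide the corresponding class size. Still, in accordance with Theorem~\ref{thm:size},
\begin{equation*}
v(\Har(G))=2p^7-2p^6+p^5+p^4-p^3-p^2>0.
\end{equation*}

\subsection{Combining the criteria}
Our results can be applied one prime at a time. The group $\mathrm{GL}_2(3)$ has $2$-length two. At $p=2$ it is covered by Theorem~\ref{thm:two} with $U=Q_8$, and at $p=3$ by Theorem~\ref{thm:length} with $N=Q_8$. Its class sizes are $1,1,6,6,6,8,8,12$ and its degrees are $1,1,2,2,2,3,3,4$, so that $\Har(\mathrm{GL}_2(3))=576$.

\subsection{Groups that are not solvable}
A character of height zero has a decomposition number prime to $p$, because no Brauer character in its block has a degree of smaller valuation. If the Sylow $p$-subgroups are abelian, all characters have height zero \cite{KM}, so Proposition~\ref{prop:lattice} applies at $p$. For symmetric groups it applies at every prime, since each Specht module has a composition factor of multiplicity one by James's regularization theorem \cite{Jam}. This recovers the result of \cite{Hid} for $S_n$.

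\end{document}
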